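\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathsf{T}}
\newcommand{\TS}{\mathsf{TS}_0}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\PKF}{\mathsf{PKF}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Wf}{\mathsf{Wf}}
\newcommand{\pr}{\mathsf{Pr}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\lt}{\mathcal L_{\T}}
\newcommand{\N}{\mathbb N}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Reflection recovers Kripke's construction]{Reflection on disquotational truth recovers Kripke's construction}
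\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Nicolai and Horsten proposed to unfold the content of a fully disquotational theory of truth by reflecting on it repeatedly. We determine where this process leads and how long it takes. Iterated along recursive well-orders, reflection yields exactly the sequents valid in all of Kripke's fixed points. Iterations shorter than $\omega^{\omega\cdot\gamma}$ suffice for the sentences made true by stage $\gamma$ of Kripke's construction, and this bound is optimal for every recursive $\gamma\geq1$. This extends the known sharp bounds for Feferman's completeness theorem from arithmetic into the transfinite. The hierarchy of reflection and Kripke's hierarchy turn out to coincide precisely at the $\varepsilon$-numbers. If one may only iterate along orders already proved to be grounded, one obtains exactly the inferences that the classical theory $\KF$ proves to be valid.
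\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much of the theory of truth follows from disquotation by reflection alone. Our starting point is the theory $\TS$ of Fischer, Nicolai and Horsten \cite{fnh}. Besides elementary arithmetic, it says only that a sentence $A$ and the ascription $\T\gn A$ follow from one another. Its logic is weakened so that the liar does no harm. Building on work of Horsten and Leigh in classical logic \cite{hl}, those authors argue that compositional laws and transfinite induction are implicit in $\TS$, since they emerge once its soundness is asserted. The epistemology of this proposal is developed in \cite{hyp}.

There are two natural standards by which to judge the project. The semantic standard is Kripke's construction \cite{kri}. It is known that $\TS$ with the $\omega$-rule proves exactly the sentences in the least fixed point \cite{fg}, and the conclusion of \cite{fnh} suggests that iterations of reflection approximate the stages by which that fixed point is built. The axiomatic standard is Feferman's classical theory $\KF$ \cite{fef91}. Reinhardt \cite{rei} asked for an independent account of the sentences that $\KF$ proves true. The nonclassical theory $\PKF$ does not prove all of them \cite{hh}. Nicolai \cite{nic} closed the gap by postulating transfinite induction below $\varepsilon_0$, and Castaldo and Stern \cite{cs} study the corresponding question for inferences.

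In arithmetic the reach of reflection is well understood. Continuing work of Turing \cite{tur}, Feferman \cite{fef62} showed that every arithmetical truth is proved by some transfinite iteration of uniform reflection. Pakhomov and Walsh \cite{pw} have an analogue for $\Pi^1_1$-reflection in second-order arithmetic. Pakhomov, Rathjen and Rossegger \cite{prr} found the sharp bounds for Feferman's theorem: $\omega^n+1$ steps for $\Pi_{2n+1}$-sentences, and hence lengths cofinal in $\omega^\omega$ for arithmetic as a whole. Arithmetical truth, however, is settled at the first stage of Kripke's construction.

Our main result (Theorem \ref{stages}) gives the sharp bound at every stage. Let $K_\gamma$ be the set of sentences made true by stage $\gamma$, and let $P_\alpha$ be the set of sentences provable from $\TS$ by some iteration of reflection of length less than $\alpha$. Then, for nonzero $\alpha,\gamma\leq\ck$,
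\[
K_\gamma\subseteq P_\alpha\ \text{ iff }\ \alpha\geq\omega^{\omega\cdot\gamma},
\qquad\qquad
K_\alpha=P_\alpha\ \text{ iff }\ \alpha=\omega^\alpha .
\]
The main new ingredient is a construction of very short well-orders from well-founded games, whose correctness can be verified within the progression itself (Proposition \ref{game}). Two further results show that reflection meets both standards exactly. Along arbitrary well-orders it yields just the sequents valid in all fixed points (Theorem \ref{complete}). Along the orders whose groundedness it has itself established, it yields just the sequents that $\KF$ proves valid (Theorem \ref{aut}). The latter characterization mentions no compositional axiom and no particular ordinal.

\section{Disquotation, fixed points and progressions}

In this section we recall $\TS$ and its semantics. We then define the progressions and check that they are sound.

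\subsection{The theory $\TS$}

The language $\mathcal L$ of arithmetic has finitely many symbols for elementary functions, including those needed for substitution, and $\lt$ adds the predicate $\T$. We read $A\to B$ as $\neg A\vee B$. A \emph{numerical instance} of a formula or sequent $S$ results from replacing all its free variables by numerals. The term $[S]$ has the same free variables as $S$ and denotes the code of the corresponding instance. Since substitution is expressed by terms, diagonalization gives formulas that contain a term for their own code. Primitive recursive notions are expressed by their usual $\Sigma_1$-formulas.

Basic De Morgan logic has the initial sequents $A\Ra A$, weakening, cut, the usual two-sided rules for $\wedge,\vee,\forall,\exists$, and the rules
\[
\frac{\neg\Gamma\Ra\Delta}{\neg\Delta\Ra\Gamma}\qquad\qquad
\frac{\Gamma\Ra\neg\Delta}{\Delta\Ra\neg\Gamma}.
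\]
The theory $\TS$ adds the sequents $\Ra t=t$ and $s=t,A(s)\Ra A(t)$, the finitely many basic axioms of elementary arithmetic $\EA$, the induction rule for $\Delta_0$-formulas of $\mathcal L$, and the sequents
\[
\T\bar n\Ra\sigma_n,\qquad\qquad \sigma_n\Ra\T\bar n .
\]
Here $\sigma_n$ is the sentence with code $n$, or $0=1$ if there is none.\footnote{The sequents displayed in \cite{fnh} are silent about numbers that code no sentence. Kripke puts such numbers in the anti-extension of $\T$, and our convention makes the theory agree with him.}

Contraposition, the De Morgan and double negation laws, and substitution of terms for free variables are derivable. Call $A$ \emph{determinate} in a system if the system derives $\Ra A,\neg A$. Arithmetical formulas are determinate. So are all formulas built from determinate ones, and classical reasoning with them is available \cite[Lemmas 1 and 2]{fnh}. In particular, if $A$ is determinate and $B$ is arbitrary, we can pass from $\Gamma,A\Ra B$ to $\Gamma\Ra A\to B$ and back. We say that a system derives $A$ if it derives $\Ra A$.

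\subsection{Kripke's construction}

Every sentence is either \emph{conjunctive} or \emph{disjunctive}, and has a set of \emph{components}, as shown in Table \ref{comp}. We write $B\lhd A$ if $B$ is a component of $A$. These notions are primitive recursive.

\begin{table}[h]
\begin{tabular}{ll|ll}\hline\hline
conjunctive & components & disjunctive & components\\\hline
true $\mathcal L$-literal & none & false $\mathcal L$-literal & none\\
$A\wedge B$ & $A,\ B$ & $A\vee B$ & $A,\ B$\\
$\neg(A\vee B)$ & $\neg A,\ \neg B$ & $\neg(A\wedge B)$ & $\neg A,\ \neg B$\\
$\forall xA$ & all $A(\bar n)$ & $\exists xA$ & all $A(\bar n)$\\
$\neg\exists xA$ & all $\neg A(\bar n)$ & $\neg\forall xA$ & all $\neg A(\bar n)$\\
$\neg\neg A$ & $A$ &&\\
$\T t$ & $\sigma_{\mathrm{val}(t)}$ &&\\
$\neg\T t$ & $\neg\sigma_{\mathrm{val}(t)}$ &&\\\hline\hline
\end{tabular}
\medskip
\caption{Components}\label{comp}
\end{table}

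Let $J(X)$ consist of the conjunctive sentences with all their components in $X$ and the disjunctive sentences with some component in $X$. A \emph{fixed point} is a set $X$ with $J(X)=X$. Let $(\N,X)$ be the four-valued model in which $\T\bar n$ is true iff $\sigma_n\in X$, and false iff $\neg\sigma_n\in X$. By induction on sentences, $X$ is a fixed point iff it is the set of truths of $(\N,X)$. So these are Kripke's fixed points, with gaps and gluts allowed.

A closed sequent $\Gamma\Ra\Delta$ \emph{holds in} $X$ if
\begin{align}
\label{one}&\Gamma\subseteq X\ \text{ implies }\ \Delta\cap X\neq\varnothing,\text{ and}\\
&\neg\Delta\subseteq X\ \text{ implies }\ \neg\Gamma\cap X\neq\varnothing .
\end{align}
A sequent is \emph{valid} if its numerical instances hold in every fixed point.

Kripke's stages are defined as follows: $K_0=\varnothing$, the set $K_{\gamma+1}$ consists of the truths of $(\N,K_\gamma)$, and unions are taken at limits. They increase to the least fixed point $K_\infty=K_{\ck}$, the set of \emph{grounded truths}, which contains no sentence together with its negation. We also use the stages of $J$:
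\begin{equation}\label{H}
H_\xi=\bigcup_{\eta<\xi}J(H_\eta).
\end{equation}
If $K_\gamma\subseteq H_\xi$, then each truth of $(\N,K_\gamma)$ is in $H_{\xi+n}$ for some $n$ depending only on its logical complexity. Hence
\begin{equation}\label{KH}
K_\gamma\subseteq H_{\omega\cdot\gamma}.
\end{equation}

The theory $\KF$ is classical Peano arithmetic $\PA$, with induction for $\lt$, together with the axiom that the extension of $\T$ is a fixed point. This axiom collects the usual compositional clauses; consistency of $\T$ is not assumed. We use two standard facts \cite{can,fef91}. First, $\KF$ proves $\T[A]\leftrightarrow A$ whenever $\T$ occurs only positively in $A$. Second, it proves transfinite induction for $\lt$ up to each ordinal below $\varepsilon_0$, in the standard notation.

\subsection{Progressions of reflection}

An \emph{order} is a primitive recursive linear order $(L,\prec)$, presented together with a $\PA$-proof of its linearity. A \emph{well-order} is an order that is in fact well-founded. Every recursive ordinal is the type of a well-order.\footnote{Take a primitive recursive presentation, and retain an element $n$ only if the relation is linear on the elements $\leq n$.} Sums of orders are orders, and so is the order $\omega^M$ of Cantor normal forms with exponents in an order $M$. For a classical theory, $\TI(L)$ is the schema of transfinite induction along $L$ in the whole language of that theory.

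\begin{dfn}
Let $L$ be an order. For $b\in L$ consider the rule
\[
\tag{$\rr_b$}\frac{\Ra\pr_L(\bar b,[S])}{S}
\]
where $S$ is any sequent. The system $\rr^L$ is $\TS$ with all these rules, and $\rr^L_a$ is $\TS$ with the rules $(\rr_b)$ for $b\prec a$. The $\Sigma_1$-formula $\pr_L(v,z)$, obtained by diagonalization, expresses that $z$ is derivable in $\rr^L_v$. The formula $\pr_L(z)$ expresses that $z$ is derivable in $\rr^L$.
\end{dfn}

Thus we iterate the weaker of the two operations of \cite{fnh}, reflection on sequents. Reflection on rules will not be needed. As in \cite{prr}, progressions are indexed by orders rather than by Kleene's $\mathcal O$.

\begin{lemma}\label{sound}
$\KF+\TI(L)$ proves that every numerical instance of a sequent derivable in $\rr^L$ holds in $\T$. Hence $\ACA$ proves that, if $L$ is well-founded, every such sequent is valid.
\end{lemma}

\begin{proof}
Work in $\KF$, and call a sequent \emph{good} if its numerical instances hold in $\T$. By induction on sentences, truth is unaffected by exchanging closed terms of equal value, and for arithmetical $A$ exactly one of $A,\neg A$ is true. These facts and the fixed point axiom show that the initial sequents of $\TS$ are good and that its logical rules preserve goodness. The induction rule preserves goodness by induction in $\KF$.

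We show by $\TI(L)$ on $a$, with a side induction on derivations, that the sequents derivable in $\rr^L_a$ are good. If the premise of $(\rr_b)$ is good, disquotation for the formula $\pr_L(v,z)$ shows that every numerical instance of $S$ is derivable in $\rr^L_b$. So $S$ is good by the main induction hypothesis. One more induction on derivations deals with $\rr^L$. For the second claim, read $\T$ as membership in an arbitrary fixed point.
\end{proof}

\section{Reflecting into the transfinite}

This section contains the main results. In \S\ref{tools} we collect the tools for reasoning within a progression. We prove completeness in \S\ref{seccomp}, determine the exact lengths in \S\ref{secstages}, and treat autonomous iteration in \S\ref{secaut}.

\subsection{Reflexive induction}\label{tools}

The first lemma combines \cite[Lemma 3]{fnh} with an argument of Kreisel and L\'evy \cite{kl}.

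\begin{lemma}\label{pa}
Provably in $\PA$, the theory $\TS$ together with any one rule $(\rr_b)$ derives all theorems of $\PA$ and all sequents $\T[A]\Ra A$ and $A\Ra\T[A]$, where $A$ may have free variables.
\end{lemma}

\begin{proof}
Let $S$ be one of these two sequents, or the sequent
\[
\Ra B(0)\wedge\forall y(B(y)\to B(y+1))\to B(x)
\]
with $B$ arithmetical. Each numerical instance of $S$ has a derivation in $\TS$. In the first case we evaluate the term $[A]$ and disquote; in the second we apply modus ponens repeatedly. These derivations are elementary in the numbers substituted, so $\EA$ proves $\pr_L(\bar b,[S])$, and $(\rr_b)$ gives $S$. The construction is primitive recursive in $S$ and $b$, and $\PA$ verifies it.
\end{proof}

The next lemma is a form of Schmerl's reflexive induction \cite{sch}. It does not assume that $L$ is well-founded.

\begin{lemma}\label{lob}
Let $L$ be an order. Let $s$ and $p$ be primitive recursive functions assigning to each $a\in L$ a sequent $s(a)$ and a finite set $p(a)$ of sequents. Suppose that $\PA$ proves, for all $a\in L$:
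\begin{itemize}
\item[(i)] $s(a)$ is derivable from $p(a)$ in $\TS$;
\item[(ii)] if $\rr^L_a$ derives $s(b)$ for all $b\prec a$, then it derives every numerical instance of every member of $p(a)$.
\end{itemize}
Then $\rr^L$ derives $s(a)$ for every $a\in L$.
\end{lemma}

\begin{proof}
Let $\theta$ say that, for all $a\in L$, the system $\rr^L_a+(\rr_a)$ derives $s(a)$. If $b\prec a$, then $\rr^L_a$ includes $\rr^L_b+(\rr_b)$. So $\PA+\theta$ proves the conclusion of (ii) for all $a$.

Now reason in $\PA$ and assume that $\theta$ is provable in $\PA$. Let $a\in L$ and $S\in p(a)$. By the previous paragraph and $\Sigma_1$-completeness, $\PA$ proves $\pr_L(\bar a,[S])$. By Lemma \ref{pa}, the system $\rr^L_a+(\rr_a)$ derives this formula, and hence $S$. By (i) it derives $s(a)$. Thus $\PA$ proves that the provability of $\theta$ implies $\theta$. By L\"ob's theorem $\theta$ is provable, and therefore true.
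\end{proof}

Part (b) of the following lemma is the counterpart in rule form of a familiar classical fact; compare \cite[\S2]{prr}.

\begin{lemma}\label{ti}
Let $N$ and $L$ be orders.
\begin{itemize}
\item[(a)] Whatever $\rr^N$ derives can be derived in $\rr^{N+L}$, using $(\rr_b)$ only for $b\in N$.
\item[(b)] Let $N$ be nonempty, and let $A(x)$ be an $\lt$-formula with only $x$ free. If $\rr^N$ derives
\begin{equation}\label{prog}
x\in L,\ \forall y(y\prec x\to A(y))\Ra A(x),
\end{equation}
then $\rr^{N+(L+1)}$ derives $\forall x(x\in L\to A(x))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\theta$ be $\forall b\in N\,\forall z(\pr_N(b,z)\to\pr_{N+L}(b,z))$. Given a $\PA$-proof of $\theta$, Lemma \ref{pa} lets us simulate the rule $(\rr_b)$ of $N$ by the rule $(\rr_b)$ of $N+L$. So $\PA$ proves that the provability of $\theta$ implies $\theta$. By L\"ob's theorem there is such a proof, and the simulation gives the claim.

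(b) Apply Lemma \ref{lob} to $N+(L+1)$. For $a\in N$ let $s(a)$ be $\Ra0=0$ and let $p(a)$ be empty. For $a\in L$ let $s(a)$ be $\Ra A(\bar a)$, and let $p(a)$ consist of \eqref{prog} and $\Ra y\prec\bar a\to A(y)$. At the top element let $s$ be the desired conclusion, and let $p$ consist of $\Ra x\in L\to A(x)$. Condition (i) is clear. For (ii), the instances of \eqref{prog} are available by (a). Any other instance either follows from some earlier $s(b)$, or has an antecedent refutable in $\PA$, in which case Lemma \ref{pa} applies.
\end{proof}

\subsection{Recovering the valid sequents by reflection}\label{seccomp}

Our first theorem adapts the proof of Feferman's theorem by Sch\"utte's search trees that is given in \cite[\S3]{prr}. In the \emph{Kleene--Brouwer order} of a tree, a node comes after all its descendants, and the subtrees of its children are arranged according to the codes of the children. Provably in $\ACA$, this order is well-founded iff the tree has no infinite branch \cite[Lemma V.1.3]{sim}.

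\begin{theorem}\label{complete}
For each sequent $S$ there is an order $L_S$ such that $\rr^{L_S}$ derives $S$, and $\ACA$ proves the equivalence of the following:
\begin{itemize}
\item[(a)] $S$ is valid;
\item[(b)] the numerical instances of $S$ satisfy \eqref{one} in every fixed point;
\item[(c)] $L_S$ is well-founded.
\end{itemize}
Hence a sequent is derivable by reflection along some well-order iff it is valid, and a sentence is so derivable iff it is a grounded truth.
\end{theorem}

\begin{proof}
We define a primitive recursive tree labelled with sequents. The root has label $S$, and its children are labelled with the numerical instances of $S$. Any node other than the root, with label $\Gamma\Ra\Delta$, is a leaf if $\Gamma$ meets $\Delta$, or a conjunctive member of $\Gamma$ has a component in $\Delta$, or a disjunctive member of $\Delta$ has a component in $\Gamma$. If it is not a leaf and has depth $k+1$, let $A$ be $\sigma_k$. Its children then have the labels
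\begin{align*}
&\Gamma,A\Ra\Delta\quad\text{and}\quad\Gamma\Ra\Delta,A,B\ \text{ for each }B\lhd A,&&\text{if $A$ is conjunctive;}\\
&\Gamma\Ra\Delta,A\quad\text{and}\quad\Gamma,A,B\Ra\Delta\ \text{ for each }B\lhd A,&&\text{if $A$ is disjunctive.}
\end{align*}
Let $L_S$ be the Kleene--Brouwer order of this tree.

We apply Lemma \ref{lob}, taking $s(a)$ to be the label of $a$. At the root let $p(a)=\{S\}$. Elsewhere let $p(a)$ be the set of labels of the children of $a$, except that a family of labels indexed by components $B(\bar n)$ is replaced by the single sequent containing $B(x)$. Every numerical instance of a member of $p(a)$ labels a child of $a$, which gives (ii).

For (i), inspect Table \ref{comp}. If $A$ is conjunctive, then $\TS$ derives $A\Ra B$ for each $B\lhd A$, and it derives $\Gamma\Ra\Delta,A$ from the sequents $\Gamma\Ra\Delta,A,B$ in $p(a)$. This uses evaluation of closed terms and disquotation for literals, and logic for the other cases. The dual facts hold for disjunctive $A$. So the labels of leaves are derivable, and at an inner node a cut on $A$ gives $s(a)$. These derivations are primitive recursive in $a$, verifiably in $\PA$. Hence $\rr^{L_S}$ derives $S$.

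Now reason in $\ACA$. By Lemma \ref{sound}, (c) implies (a), and (a) trivially implies (b). Suppose that (c) fails, and take an infinite branch. Omitting the root, let $X$ be the union of its antecedents and $Y$ the union of its succedents. Every sentence is in exactly one of $X$ and $Y$. A conjunctive sentence in $X$ has no component in $Y$, because the branch contains no leaf. A conjunctive sentence in $Y$ has a component in $Y$ by construction. The dual holds for disjunctive sentences. So $X$ is a fixed point, and \eqref{one} fails in $X$ for the instance of $S$ on the branch.

For the last assertion, note that (b) for $\Ra A$ says that $A\in K_\infty$.
\end{proof}

Together with Lemma \ref{sound}, this gives a version relative to any metatheory.

\begin{corollary}
A theory $U\supseteq\ACA$ proves that $S$ is valid iff $S$ is derivable in $\rr^L$ for some order $L$ that $U$ proves to be well-founded.
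\end{corollary}

\subsection{Recovering Kripke's stages by reflection}\label{secstages}

\begin{dfn}
$P_\alpha$ is the set of sentences derivable in $\rr^L$ for some well-order $L$ of type less than $\alpha$.
\end{dfn}

Search trees are too wasteful to give the sharp relation between $P_\alpha$ and $K_\gamma$. Even for arithmetical sentences they give the bound $\omega^{\omega^2}$ instead of $\omega^\omega$ \cite[\S3]{prr}. We therefore begin with a more economical construction, which is best stated in classical logic.

A \emph{game} consists of a primitive recursive relation $j\sqsubset i$ on $\N$, an order $M$, and a primitive recursive map $\ell\colon\N\to M$, such that $\PA$ proves $j\sqsubset i\to\ell(j)\prec\ell(i)$. We call numbers \emph{positions}, and $j$ a \emph{successor} of $i$ if $j\sqsubset i$. Let $\PA(G)$ be classical arithmetic with a new predicate $G$, full induction, $\TI(M)$, and the axiom
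\begin{equation}\label{G}
G(i)\leftrightarrow\exists j(j\sqsubset i\wedge\neg G(j)).
\end{equation}
If $M$ is a well-order, \eqref{G} has a unique solution, the set of \emph{won} positions. The \emph{level} of $i$ is then the ordinal rank of $\ell(i)$. Recall that $2\cdot(\lambda+n)=\lambda+2n$ for limit $\lambda$.

\begin{proposition}\label{game}
Suppose that $M$ is a well-order and that $i_0$ is a won position of level at most $2\cdot\xi$. Then there is a well-order $L$ of type less than $\omega^\xi$ such that $\PA(G)+\TI(L)$ proves $G(\bar{\imath}_0)$.
\end{proposition}

\begin{proof}
By renumbering we may assume that $i_0=0$. Put $w(i)=0$ if $i$ is not won. Otherwise put $w(i)=k+1$, where $k$ is the numerically least successor of $i$ that is not won. We consider finite attempts to describe $w$ that begin with the false claim $w(0)=0$.

\smallskip
\emph{The tree.} A finite partial function $p$ is \emph{coherent} if, for each $i\in\operatorname{dom}p$,
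\[
p(i)=1+\min\{j\in\operatorname{dom}p: j\sqsubset i\text{ and }p(j)=0\},
\]
with $p(i)=0$ when this set is empty. Say that $i$ \emph{calls} $j$ under $p$ if $\ell(j)\prec\ell(i)$ and $j<p(i)$. Note that $j$ need not be a successor of $i$: a large value demands answers about many positions of lower level.

A \emph{node} is a pair $(n,p)$ such that $n\geq1$, the function $p$ is coherent, $p(0)=0$, and $\operatorname{dom}p$ is the closure of $\{0,\dots,n-1\}$ under calls. The root is $(1,\{0\mapsto0\})$. The parent of $(n+1,p)$ is $(n,p')$, where $p'$ is the restriction of $p$ to the closure of $\{0,\dots,n-1\}$. This restriction is coherent, because a position with value $k+1$ calls $k$. The nodes thus form a primitive recursive tree. Let $L$ be its Kleene--Brouwer order.

\smallskip
\emph{Provability.} Reason in $\PA(G)$, where $w$ is definable. By $\TI(M)$ on $\ell(i)$, every position $i$ belongs to a finite set closed under $w$-calls. Indeed $i$ calls finitely many positions, all of lower level, and we can take the union of their sets and add $i$. So the restriction $w_n$ of $w$ to the closure of $\{0,\dots,n-1\}$ is a coded finite function, and it is coherent. If $\neg G(0)$, then the nodes $(n,w_n)$ form a definable descending sequence in $L$, contrary to $\TI(L)$.

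\smallskip
\emph{The order type.} A \emph{flaw} of a node $(n,p)$ is a position $k$ such that $w(k)=0$ and $k\sqsubset i$ for some $i$ with $p(i)=0$. We do not require $k\in\operatorname{dom}p$. Flaws are inherited by descendants. We first observe:
\begin{itemize}
\item[($\dagger$)] Suppose that $(n,p)$ has no flaw of level less than $\rho$, and let $i\in\operatorname{dom}p$. If $i$ has level at most $\rho$, then $p(i)=w(i)$. If it has level $\rho+1$, then $p(i)\in\{0,w(i)\}$.
\end{itemize}
To see this, suppose that $p$ agrees with $w$ below the level of $i$. If $p(i)=k+1$, then $i$ calls all its successors $j\leq k$, so coherence gives $w(i)=k+1$. If $p(i)=0\neq w(i)$, then $w(i)-1$ is a flaw of lower level than $i$. So ($\dagger$) follows by induction on the level.

We now prove by induction on $\eta$:
\begin{itemize}
\item[($\ddagger$)] If a node has a flaw of level at most $2\cdot\eta+1$, then its subtree is well-ordered by $L$ in type less than $\omega^{\eta+1}$.
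\end{itemize}
Let $k$ be such a flaw. Let $E$ be the set of nodes of the subtree that have no flaw of level less than $2\cdot\eta$. By the induction hypothesis, each of the remaining nodes has a subtree of type less than $\omega^\eta$. We may therefore assume that $E$ is nonempty, so that it is an initial part of the subtree.

We claim that $E$ is finite. Let $(m,q)\in E$, and apply ($\dagger$) with $\rho=2\cdot\eta$. If $k$ were in $\operatorname{dom}q$, we would have $q(k)=0$. This contradicts coherence, since $k$ is a successor of a position with value $0$. So $k\notin\operatorname{dom}q$. It follows that $m\leq k$. It also follows that $q(j)\leq k$ for every $j\in\operatorname{dom}q$ of level greater than $\rho+1$, for otherwise $j$ would call $k$. A member of $\operatorname{dom}q$ of level at least $\rho+1$ is either less than $m$ or called by such a $j$, and so it is less than $k$. At level $\rho+1$ each position has at most two possible values, by ($\dagger$). Hence there are only finitely many possibilities for $m$ and for the restriction of $q$ to the levels $\geq\rho+1$. These data determine $q$: its other values are those of $w$, and its domain is generated by calls. This proves the claim.

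A node of $E$ has finitely many children in $E$, and its other children have subtrees of type less than $\omega^\eta$. A sum of at most $\omega$ ordinals below $\omega^\eta$ is at most $\omega^\eta$. By induction from the leaves of the finite tree $E$, every node of $E$ has a subtree of type less than $\omega^{\eta+1}$. This proves ($\ddagger$).

Finally, as $0$ is won, the root has the flaw $w(0)-1$, of level less than $2\cdot\xi$. So ($\ddagger$) applies to the root with some $\eta<\xi$.
\end{proof}

The construction of $L$ and the proof of $G(\bar\imath_0)$ are uniform in $i_0$. So if a position $i$ of level at most $2\cdot\xi+1$ is \emph{not} won, then $\neg G(\bar\imath)$ follows by induction along the sum of the orders for its successors, which has type at most $\omega^\xi$. For finite $\xi$ this is the correspondence between $\Pi_{2\xi+1}$ and $\omega^\xi$ found in \cite{prr}.\footnote{That paper uses a theorem of Ash and Knight \cite{ak}, whose work also gives the recursion-theoretic relation between $\omega^\xi$ and $2\cdot\xi$ jumps at infinite levels. What we need in addition is that the implication from well-foundedness to truth be provable with very limited means. The use of finite approximations with least witnesses is akin to the method of true stages \cite{mon}.}

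The next step is to carry this classical argument into the progression.

\begin{proposition}\label{upper}
$H_\beta\subseteq P_{\omega^{\beta+1}}$ for every recursive ordinal $\beta$.
\end{proposition}

\begin{proof}
Let $A\in H_\beta$, so that $\beta\geq1$. Fix a well-order $O$ of type $\beta+1$, with top element $o$.

\smallskip
\emph{Step 1: the game.} Positions are codes of pairs $(a,x)$ and triples $(b,x,z)$ with $a,b\in O$. Other numbers are isolated positions, placed at any fixed level. The successors of $(a,x)$ are the triples $(b,x,z)$ such that $b\prec a$, and $x$ is conjunctive or $z\lhd x$. The successors of $(b,x,z)$ are the pairs $(b,y)$ such that $y\lhd x$, and $x$ is conjunctive or $y=z$. Let $M$ result from $O$ by replacing each $a$ with two points $a^0\prec a^1$, and put $\ell(a,x)=a^0$ and $\ell(b,x,z)=b^1$. Two applications of \eqref{G} give, in $\PA(G)$, for $a\in O$,
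\begin{equation}\label{GJ}
G(a,x)\leftrightarrow\exists b\prec a\;\; x\in J(\{y:G(b,y)\}).
\end{equation}
Comparing this with \eqref{H}, we see that $(o,A)$ is a won position of level $2\cdot\beta$. Let $L$, of type less than $\omega^\beta$, be given by Proposition \ref{game}.

\smallskip
\emph{Step 2: a determinate definition of $G$.} By diagonalization let $G(i)$ be the $\lt$-formula $\exists j(j\sqsubset i\wedge\neg\T[G(j)])$. Write $C(j)$ for $j\sqsubset i\wedge\neg G(j)$. By Lemma \ref{pa}, the formulas $G(i)$ and $\exists jC(j)$ are interderivable in $\rr^2$, where $2$ is the two-element order. Let $D(u)$ be
\[
\forall i(\ell(i)=u\to G(i)\vee\neg G(i)),
\]
and let $\Gamma$ consist of $\ell(i)=u$ and $\forall v(v\prec u\to D(v))$. Distinguishing the cases $j\sqsubset i$ and $j\not\sqsubset i$, we derive $\Gamma\Ra C(j),\neg C(j)$. The quantifier rules give $\Gamma\Ra\exists jC(j),\forall j\neg C(j)$, and so $\Gamma\Ra G(i),\neg G(i)$. Thus $\rr^2$ derives \eqref{prog} for $D$ and $M$. By Lemma \ref{ti}, the formula $G(i)$ is determinate in $\rr^{2+(M+1)}$. That system therefore has classical logic for the formulas built from $G$ and arithmetic, and it derives \eqref{G}.

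\smallskip
\emph{Step 3: induction.} Let $B(x,\vec u)$ be built from $G$ and arithmetic, and let $L'$ be any order. The formula
\[
\forall\vec u\,\bigl(\text{$B(\cdot,\vec u)$ is progressive along $L'$}\to B(x,\vec u)\bigr)
\]
satisfies \eqref{prog} for $L'$ by classical logic. So, by Lemma \ref{ti}, appending $L'+1$ to the progression yields all instances of $\TI(L')$ for such $B$. Put
\[
N=2+(M+1)+(\omega+1)+(M+1)+(L+1).
\]
Then $\rr^N$ derives all theorems of $\PA(G)+\TI(L)$. In particular it derives $G(\bar o,\gn A)$.

\smallskip
\emph{Step 4: from $G$ to truth.} The system $\rr^2$ derives
\begin{align}
\label{c1}\text{$x$ is conjunctive},\ \forall y(y\lhd x\to\T y)&\Ra\T x,\\
\label{c2}\text{$x$ is disjunctive},\ y\lhd x,\ \T y&\Ra\T x.
\end{align}
For this it suffices that, provably in $\PA$, their numerical instances are derivable with the first reflection rule of $\rr^2$. This is trivial if an arithmetical antecedent is false. Otherwise, consider \eqref{c1} with $x$ the code of $F$. Let $B$ be a component of $F$ or, in the quantifier cases, the open formula whose instances are the components. Since $\PA$ proves $[B]\lhd\gn F$, the antecedent yields $\T[B]$, and hence $B$, by Lemma \ref{pa}. From these we obtain $F$, and so $\T\gn F$. For \eqref{c2}, disquote and use the sequent $B\Ra F$.

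Now let $D'(a)$ be $\forall x(G(a,x)\to\T x)$. Since $G$ is determinate, \eqref{GJ}, \eqref{c1} and \eqref{c2} show that $\rr^N$ derives \eqref{prog} for $D'$ and $O$. By Lemma \ref{ti}, the system $\rr^{N+(O+1)}$ derives $D'(\bar o)$, hence $\T\gn A$, and hence $A$. Each of the finitely many summands of $N+(O+1)$ has type less than $\omega^{\beta+1}$, and therefore so does the sum.
\end{proof}

To see that no smaller bound will do, we construct a G\"odel sentence for all short progressions at once. The idea of exploiting the definability of short well-orders comes from the lower bound in \cite{prr}. The link between levels of truth and blocks of $\omega$ jumps is familiar from \cite{hal}.

\begin{proposition}\label{lower}
If $1\leq\gamma\leq\ck$ and $\alpha<\omega^{\omega\cdot\gamma}$, then $K_\gamma\not\subseteq P_\alpha$.
\end{proposition}

\begin{proof}
Choose $\beta<\gamma$ and $m<\omega$ with $\alpha\leq\omega^{\omega\cdot\beta+m}$. We may assume equality. Let $Q_\delta$ be the set of indices of recursive well-orderings of type less than $\omega^\delta$. A linear ordering is well-ordered in type less than $\omega^{\delta+1}$ iff it can be cut, at finitely many points, into intervals in each of which the predecessors of every element are well-ordered in type less than $\omega^\delta$. So there is an arithmetical operator $\Psi$ with $Q_{\delta+1}=\Psi(Q_\delta)$ for all $\delta$. The set $Q_0$ is arithmetical, and
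\[
Q_{\omega\cdot\xi}=Q_0\cup\bigcup_{\eta<\xi}\ \bigcup_{n<\omega}\Psi^n(Q_{\omega\cdot\eta}).
\]

Fix a well-order of type $\beta+1$ with top element $o$, and write $|a|$ for the rank of $a$. By diagonalization let $V(a,e)$ be the formula
\[
e\in Q_0\ \vee\ \exists b\,\exists n\,\exists z\,\bigl(b\prec a\ \wedge\ z\text{ codes the sentence }\bar e\in\Psi^n(V(\bar b,\cdot))\ \wedge\ \T z\bigr).
\]
We claim that $V(\bar a,\bar e)$ has a classical value in $(\N,K_{|a|})$, and is true there iff $e\in Q_{\omega\cdot|a|}$. Suppose this holds for all $b\prec a$. Then each sentence $\bar e\in\Psi^n(V(\bar b,\cdot))$ has its intended classical value in $(\N,K_{|b|})$. Accordingly, either it or its negation belongs to $K_{|b|+1}\subseteq K_{|a|}$. For all other triples $b,n,z$ an arithmetical conjunct is false. The claim for $a$ follows.

Derivability in $\rr^L$ is recursively enumerable, uniformly in the presentation of $L$. So there is a sentence $A$ which says: there is no order $L$, with index in $\Psi^m(V(\bar o,\cdot))$, such that $\rr^L$ derives $A$. By the claim, $A$ has a classical value in $(\N,K_\beta)$, and it is true there iff $A\notin P_\alpha$. If it were false, we would have $\neg A\in K_\infty$, and also $A\in P_\alpha\subseteq K_\infty$ by Lemma \ref{sound}. This is impossible. So $A\in K_{\beta+1}\subseteq K_\gamma$ and $A\notin P_\alpha$.
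\end{proof}

For the inclusion in the other direction we use an asymmetric interpretation in the manner of \cite{can,hh}.

\begin{proposition}\label{bound}
$P_\alpha\subseteq K_{\omega^\alpha}$.
\end{proposition}

\begin{proof}
Say that a sequent has \emph{delay} $\delta$ if the following holds for each numerical instance $\Gamma\Ra\Delta$ and each ordinal $\xi$. If all of $\Gamma$ is true in $(\N,K_\xi)$, then some member of $\Delta$ is true in $(\N,K_{\xi+\delta})$; and likewise for $\neg\Delta\Ra\neg\Gamma$. By monotonicity, a delay may always be increased.

The initial sequents have delay $1$. If the premises of a cut have delay $\delta$, its conclusion has delay $\delta+\delta$. The other logical rules preserve a common delay of their premises. So does the induction rule. Its induction formula is arithmetical, so if $A(0)$ is true and $A(t)$ false, we need only apply the premise once, at an $n$ with $A(\bar n)$ true and $A(\bar n+1)$ false.

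Let $L$ be a well-order. We show by induction on $\beta$ that a sequent derived using only rules $(\rr_b)$ with $|b|<\beta$ has a delay less than $\omega^{\beta+1}$. If the premise of $(\rr_b)$ is derivable, then by Lemma \ref{sound} every numerical instance of the conclusion is derivable in $\rr^L_b$. By the induction hypothesis, the conclusion has delay $\omega^{|b|+1}\leq\omega^\beta$. Since derivations are finite, the claim follows. Thus if $A\in P_\alpha$, then $\Ra A$ has a delay $\delta<\omega^\alpha$, and $A\in K_{\delta+1}$.
\end{proof}

\begin{theorem}\label{stages}
Let $1\leq\alpha,\gamma\leq\ck$. Then:
\begin{itemize}
\item[(a)] $K_\gamma\subseteq P_\alpha$ iff $\alpha\geq\omega^{\omega\cdot\gamma}$;
\item[(b)] $K_\alpha=P_\alpha$ iff $\alpha=\omega^\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{KH}, each member of $K_\gamma$ is in $H_\beta$ for some $\beta<\omega\cdot\gamma$. So (a) follows from Propositions \ref{upper} and \ref{lower}. If $K_\alpha=P_\alpha$, then (a) gives $\alpha\geq\omega^{\omega\cdot\alpha}\geq\omega^\alpha$, and so $\alpha=\omega^\alpha$. Conversely, if $\alpha=\omega^\alpha$, then $\alpha=\omega^{\omega\cdot\alpha}$, and the two inclusions follow from (a) and Proposition \ref{bound}.
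\end{proof}

The proof of Proposition \ref{lower} uses only two properties of the systems $\rr^L$: they are uniformly recursively enumerable, and along well-orders they prove only grounded truths. Hence (a) holds, with the same ordinal, for every stronger progression with these two properties. No sound effective strengthening of the base theory or of the reflection rule improves on plain disquotation and reflection on sequents.

\subsection{Recovering $\KF$ by autonomous reflection}\label{secaut}

So far the well-foundedness of the orders has been recognized from outside. Following the idea of autonomy due to Kreisel and Feferman (see \cite{fef62}), we now require that it be proved beforehand. With a type-free truth predicate, a single sentence expresses what is needed. For an order $L$, define by diagonalization
\[
W_L(x):=\forall y(y\prec x\to\T[W_L(y)]),\qquad \Wf_L:=\forall x(x\in L\to W_L(x)).
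\]
The sentence $\Wf_L$ is a grounded truth iff $L$ is well-founded.

\begin{dfn}
$\Aut$ is the theory $\TS$ together with the following rule, for all orders $L$ and sequents $S$:
\[
\frac{\Ra\Wf_L\qquad\Ra\pr_L([S])}{S}.
\]
\end{dfn}

This is a finitary, recursively enumerable system. To analyze it we use Arai's sharpening of a theorem of Takeuti (\cite{ara98}; see \cite[Theorem 1.1]{ara23}), in the following form.
\begin{itemize}
\item[($*$)] If $\ACA$ proves that the order $L$ is well-founded, then there are $\alpha<\varepsilon_0$ and a primitive recursive $f$ such that $\PA$ proves that $f$ embeds $L$ into the standard notations below $\alpha$.
\end{itemize}

\begin{lemma}\label{exp}
Let $L$ and $M$ be orders. If $\PA$ proves that a primitive recursive $f$ embeds $L$ into $\omega^M$, then $\rr^{1+M+1}$ derives $\Wf_L$.
\end{lemma}

\begin{proof}
Let $\zeta,\eta$ range over $\omega^M$, and put
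\[
B(\zeta):=\forall x(x\in L\wedge f(x)=\zeta\to W_L(x)),\qquad B^*(\eta):=\forall\zeta(\zeta<\eta\to B(\zeta)).
\]
By Lemma \ref{pa}, every stage after the first derives $B^*(0)$ and
\begin{equation}\label{B}
B^*(\eta)\Ra B(\eta).
\end{equation}
We apply Lemma \ref{lob}, treating the first element trivially. For $a\in M$ let $s(a)$ be $B^*(\eta)\Ra B^*(\eta+\omega^{\bar a})$, and let $p(a)$ consist of
\[
\zeta<\eta+\omega^{\bar a},\ B^*(\eta)\Ra B(\zeta).
\]
Condition (i) is clear. For (ii), take a numerical instance. We may assume that its first antecedent is true. If $\zeta\leq\eta$, it follows by logic or by \eqref{B}. Otherwise $\zeta<\eta+\omega^b\cdot k$ for some $b\prec a$ and some finite $k$, and it follows by cuts from $k$ instances of $s(b)$.

At the top element let $s$ be $\Ra\forall\zeta B(\zeta)$, and let $p$ consist of $\Ra B(\zeta)$. Here (ii) follows in the same way, starting from $B^*(0)$. Finally, $\forall\zeta B(\zeta)$ yields $\Wf_L$.
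\end{proof}

The next lemma limits what $\KF$ can prove grounded. It needs an argument, because $\KF$ does not assert that $\T$ is the least fixed point.

\begin{lemma}\label{kfti}
If $\KF$ proves $\T\gn{\Wf_L}$, then it proves $\TI(L)$.
\end{lemma}

\begin{proof}
Let $S$ be $\Ra\Wf_L$. By assumption, $\ACA$ proves that every fixed point contains $\Wf_L$. By Theorem \ref{complete} and ($*$), some primitive recursive $f$ embeds $L_S$ into an ordinal $\alpha<\varepsilon_0$, provably in $\PA$.

Work in $\KF$. The recursion \eqref{H} is positive. So diagonalization and positive disquotation give a formula that defines sets $H_\xi$ satisfying \eqref{H} for all standard notations $\xi$ below $\varepsilon_0$. These sets increase with $\xi$, and $H_\xi\subseteq J(H_\xi)\subseteq H_{\xi+1}$. We show by transfinite induction on $f(a)$ that, if the node $a$ of the search tree has label $\Gamma\Ra\Delta$ and $\rho=\omega^{f(a)}$, then for all $\xi$,
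\[
\Gamma\subseteq H_\xi\quad\text{implies}\quad\Delta\cap H_{\xi+\rho\cdot3}\neq\varnothing .
\]
For leaves this follows from the inclusions just noted. For each child of $a$, the induction hypothesis gives the implication with $\xi+\rho$ in place of $\xi+\rho\cdot3$. This settles the case of the root. At any other node let $A$ be the sentence treated there, and suppose that $\Gamma\subseteq H_\xi$ while $\Delta$ misses $H_{\xi+\rho\cdot3}$.

If $A$ is conjunctive, then for each $B\lhd A$ either $A$ or $B$ is in $H_{\xi+\rho}$. Hence $A\in H_{\xi+\rho+1}$, and the child labelled $\Gamma,A\Ra\Delta$ gives a contradiction. If $A$ is disjunctive, then $A\in H_{\xi+\rho}$, so some $B\lhd A$ is in $H_{\xi+\rho}$. Now the child labelled $\Gamma,A,B\Ra\Delta$ gives a contradiction.

Thus $\Wf_L\in H_\beta$ for the fixed ordinal $\beta=\omega^\alpha<\varepsilon_0$. By induction up to $\beta$, all members of $H_\beta$ are in $\T$. So $H_\beta$ contains no false instance of $x\notin L$ or of $y\not\prec x$. Passing to components, we find that $W_L(\bar x)\in H_\beta$ for all $x\in L$. In the same way, if $W_L(\bar x)\in H_\xi$ with $\xi\leq\beta$, and $y\prec x$, then $W_L(\bar y)\in H_\eta$ for some $\eta<\xi$.

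Now let an $\lt$-formula $F$ be progressive along $L$. Induction on $\xi\leq\beta$ shows that $F(x)$ holds for all $x\in L$ with $W_L(\bar x)\in H_\xi$. So $F$ holds throughout $L$.
\end{proof}

\begin{theorem}\label{aut}
$\Aut$ derives a sequent $S$ iff $\KF$ proves that every numerical instance of $S$ holds in $\T$. Moreover, $\Aut$ derives a sentence $A$ iff $\KF$ proves $\T\gn A$.
\end{theorem}

\begin{proof}
From left to right we use external induction on derivations. The axioms and rules of $\TS$ are treated as in Lemma \ref{sound}. Consider an application of the new rule. By the induction hypothesis for the first premise and Lemma \ref{kfti}, $\KF$ proves $\TI(L)$. By the hypothesis for the second, it proves that all numerical instances of $S$ are derivable in $\rr^L$. Lemma \ref{sound} then gives the claim for $S$.

For the converse, call $L$ \emph{autonomous} if $\Aut$ derives $\Wf_L$. The empty order, defined by $x\neq x$, is autonomous. So $\Aut$ contains $\PA$, by the proof of Lemma \ref{pa}. If $\rr^L$ derives $S$, then $\PA$ proves $\pr_L([S])$. Hence $\Aut$ includes $\rr^L$ for every autonomous $L$.

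Let $\omega_0=1$, $\omega_{n+1}=\omega^{\omega_n}$ and $M_n=\omega_n+1$, in the standard notation. The order $1+M_0+1$ has four elements, and it is autonomous by finitely many uses of disquotation. Suppose that $1+M_n+1$ is autonomous. By Lemma \ref{exp}, so is every order that provably embeds into $\omega^{M_n}=\omega_{n+1}\cdot\omega$ by a primitive recursive map. One such order is $1+M_{n+1}+1$. By induction on $n$ and ($*$), every order that $\ACA$ proves well-founded is autonomous.

Suppose now that $\KF$ proves that the numerical instances of $S$ satisfy \eqref{one} in $\T$. This covers the hypotheses of both assertions. Then $\ACA$ proves (b) of Theorem \ref{complete}, and hence that $L_S$ is well-founded. So $L_S$ is autonomous, and $\Aut$ derives $S$.
\end{proof}

\section{Conclusion}

The suggestion that reflection on disquotation approximates Kripke's construction turns out to be correct in a strong sense. Reflection reaches every grounded truth and every valid sequent, and nothing else. Stage $\gamma$ is exhausted exactly by the iterations shorter than $\omega^{\omega\cdot\gamma}$, and at each recursive $\varepsilon$-number the two hierarchies contain the same sentences.

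As with the theorems of Turing and Feferman, this is not a method for discovering truths. The order used to prove a sentence depends on that sentence, and recognizing it as well-founded may be as hard as recognizing the sentence as true. Theorem \ref{aut} shows what is left when this recognition has to be earned within the process. What is left is the inner logic of $\KF$, for inferences as well as for sentences. Feferman introduced $\KF$ as the reflective closure of arithmetic, using classical logic and compositional axioms. Its inner logic is also the reflective closure of disquotation, obtained without either.

Several questions remain. We have not determined the corresponding lengths for supervaluational constructions, or the ordinals at which the classical progressions of \cite{hl} meet Kripke's hierarchy. It would also be good to have a measure of valid sequents that plays the role which the stage of a sentence plays in Theorem \ref{stages}.

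\begin{thebibliography}{99}

\bibitem{ara98} T.~Arai. Some results on cut-elimination, provable well-orderings, induction and reflection. \emph{Annals of Pure and Applied Logic}, 95:93--184, 1998.

\bibitem{ara23} T.~Arai. Provably well-founded strict partial orders. arXiv:2303.14271, 2023.

\bibitem{ak} C.~J. Ash and J.~F. Knight. Pairs of recursive structures. \emph{Annals of Pure and Applied Logic}, 46:211--234, 1990.

\bibitem{can} A.~Cantini. Notes on formal theories of truth. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 35:97--130, 1989.

\bibitem{cs} L.~Castaldo and J.~Stern. KF, PKF, and Reinhardt's program. arXiv:2005.01054, 2020.

\bibitem{fef62} S.~Feferman. Transfinite recursive progressions of axiomatic theories. \emph{Journal of Symbolic Logic}, 27:259--316, 1962.

\bibitem{fef91} S.~Feferman. Reflecting on incompleteness. \emph{Journal of Symbolic Logic}, 56:1--49, 1991.

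\bibitem{fg} M.~Fischer and N.~Gratzl. Truth, partial logic and infinitary proof systems. \emph{Studia Logica}, 106:515--540, 2018.

\bibitem{hyp} M.~Fischer, L.~Horsten, and C.~Nicolai. Hypatia's silence: truth, justification, and entitlement. \emph{No\^us}, 55:62--85, 2021.

\bibitem{fnh} M.~Fischer, C.~Nicolai, and L.~Horsten. Iterated reflection over full disquotational truth. \emph{Journal of Logic and Computation}, 27:2631--2651, 2017. Numbering as in arXiv:1703.02301.

\bibitem{hal} V.~Halbach. Tarskian and Kripkean truth. \emph{Journal of Philosophical Logic}, 26:69--80, 1997.

\bibitem{hh} V.~Halbach and L.~Horsten. Axiomatizing Kripke's theory of truth. \emph{Journal of Symbolic Logic}, 71:677--712, 2006.

\bibitem{hl} L.~Horsten and G.~E. Leigh. Truth is simple. \emph{Mind}, 126:195--232, 2017.

\bibitem{kl} G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 14:97--142, 1968.

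\bibitem{kri} S.~Kripke. Outline of a theory of truth. \emph{Journal of Philosophy}, 72:690--716, 1975.

\bibitem{mon} A.~Montalb\'an. Priority arguments via true stages. \emph{Journal of Symbolic Logic}, 79:1315--1335, 2014.

\bibitem{nic} C.~Nicolai. Provably true sentences across axiomatizations of Kripke's theory of truth. \emph{Studia Logica}, 106:101--130, 2018.

\bibitem{prr} F.~Pakhomov, M.~Rathjen, and D.~Rossegger. Feferman's completeness theorem. arXiv:2405.09275, 2024.

\bibitem{pw} F.~Pakhomov and J.~Walsh. Reducing $\omega$-model reflection to iterated syntactic reflection. arXiv:2103.12147, 2021.

\bibitem{rei} W.~N. Reinhardt. Some remarks on extending and interpreting theories with a partial predicate for truth. \emph{Journal of Philosophical Logic}, 15:219--251, 1986.

\bibitem{sch} U.~R. Schmerl. A fine structure generated by reflection formulas over primitive recursive arithmetic. In \emph{Logic Colloquium '78}, pages 335--350. North-Holland, 1979.

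\bibitem{sim} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{tur} A.~M. Turing. Systems of logic based on ordinals. \emph{Proceedings of the London Mathematical Society} (2), 45:161--228, 1939.

\end{thebibliography}

\end{document}
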